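\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Rm}{\operatorname{Rm}}

\begin{document}

\title{Backward uniqueness of the Yang--Mills flow at Type I singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Type I solution of the Yang--Mills flow, in any dimension, is determined up to gauge and covering by any open piece of its limit at the singular time. Nothing is assumed about the singular set or the blow-up limits. In particular, no new parallel sections appear at a Type I singularity.
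\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a complete connected $n$-manifold of bounded geometry: the injectivity radius is positive, and the curvature and each of its derivatives are bounded. Closed manifolds and $\R^n$ are the main examples. Let $P\to M$ be a principal bundle with compact structure group $G$. The Yang--Mills flow is the equation
\begin{equation}\label{ym}
\partial_t A=-D_A^*F_A
\end{equation}
for a family of connections $A(t)$ on $P$. On closed four-manifolds it has no finite-time singularities \cite{Wal}, but in higher dimensions it does \cite{N}. A smooth solution on $[0,T)$ is of \emph{Type I} if $\sup_M|F_{A(t)}|\le K/(T-t)$ for some $K$. Weinkove \cite{We} showed that such singularities are modelled on shrinking solitons. Solitons on $\R^n$ exist for $5\le n\le 9$ \cite{Ga,We}, and Weinkove's are stable under equivariant perturbations \cite{DS,GS}. Their products with Euclidean factors give singular sets of positive dimension.

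A point is \emph{regular} if the curvature stays bounded near it as $t\to T$. On the open set of regular points, $A(t)$ converges smoothly to a connection $A(T)$. We ask whether this partially defined limit remembers the solution. For Type I solutions it does, and a small piece of it suffices.

\begin{theorem}\label{main}
Let $A(t)$ and $\tilde A(t)$, $t\in[0,T)$, be Type I solutions of \eqref{ym} on $G$-bundles $P$ and $\tilde P$ over $M$. Let $\Omega$ be a nonempty connected open set of points regular for both, such that $\pi_1(\Omega)\to\pi_1(M)$ is onto. Then every isomorphism $\varphi:P|_\Omega\to\tilde P|_\Omega$ with $\varphi^*\tilde A(T)=A(T)$ extends to a smooth isomorphism $P\to\tilde P$ with $\varphi^*\tilde A(t)=A(t)$ for all $t\in[0,T)$.
\end{theorem}

One may always take $\Omega$ to be the whole common regular set (Lemma \ref{reg}). If $M$ is simply connected, any small ball of regular points will do. Flat connections on a torus show that some condition on $\pi_1$ is needed. As a special case, a shrinking soliton of bounded curvature on $\R^n$ is determined by any open piece of the regular part of its cone at infinity, however singular that cone may be.

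Theorem \ref{main} follows from a statement about holonomy.

\begin{theorem}\label{hol}
Let $A(t)$ be a Type I solution, and let $E$ be the vector bundle associated to $P$ by an orthogonal representation. Let $\Omega$ be a nonempty connected open set of regular points with $\pi_1(\Omega)\to\pi_1(M)$ onto. Then every $A(T)$-parallel section of $E|_\Omega$ extends to a smooth section of $E$ which is $A(t)$-parallel for all $t\in[0,T)$.
\end{theorem}

The same argument shows that a Type I singularity never ends at a critical point of the energy.

\begin{theorem}\label{static}
If $A(t)$ is a Type I solution and $A(T)$ is Yang--Mills on the regular set, then $A(t)$ is independent of $t$.
\end{theorem}

For geometric flows which are smooth at the final time, backward uniqueness is well understood. Kotschwar \cite{K1} proved it for the Ricci flow by embedding the difference of two solutions in a PDE-ODE system, following Alexakis \cite{A}, and applying Carleman estimates like those of Lees and Protter \cite{LP}. He later treated holonomy in the same way \cite{K2}. Wilkin \cite{Wi} applied the method to the Yang--Mills--Higgs flow. We use both ingredients of \cite{K1} in Sections \ref{s3} and \ref{s4}.

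Much less is known at a singular time. Building on Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS}, Wang \cite{Wa} and Kotschwar and Wang \cite{KW1,KW2} proved uniqueness theorems for shrinkers with conical or cylindrical ends; see also \cite{Liu}. Daniels-Holgate and Hershkovits \cite{DH} proved backward uniqueness for mean curvature flows with asymptotically conical singularities. With Sz\'ekelyhidi \cite{DHS}, they proved it for the conjugate linearized equation at nondegenerate cylindrical singularities. Each of these results starts from a specified singularity model. We know of no earlier result at a singular time of \eqref{ym}. Theorem \ref{main} needs no model, no uniqueness of tangent flows, and no isolation of the singular points.

There are two difficulties. First, $\varphi$ is given only away from the singular set, and it could behave badly near that set. The usual parabolic gauge cannot be prescribed at the final time. Second, the commutator in a Carleman estimate with weight $e^\Phi$ contains the term $F(\nabla\Phi,\cdot)$. For Gaussian weights this term is as large as the positive ones. It remains so along the singular set, which may reach to infinity after blowing up.

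We address the first difficulty with a scale-invariant \emph{excess}, defined as an infimum over all local parabolic gauges. We show that it decays faster than any power of the scale. By a scaling argument in the manner of Simon \cite{Si}, this reduces to a Liouville theorem on ancient solutions. We prove that theorem by dimension reduction (cf.\ \cite{Wh}). The induction disposes of the singular points of a soliton away from its spine. The soliton equation makes $F(\nabla\Phi,\cdot)$ harmless when $\Phi$ depends only on time and the distance to the spine, and one Carleman estimate closes the induction.

Section \ref{s2} collects facts about Type I solutions. Section \ref{s3} introduces the PDE-ODE system and the excess. Section \ref{s4} proves the Carleman estimates and a general uniqueness theorem, from which Section \ref{s5} deduces Theorems \ref{main}--\ref{static}.

\section{Type I flows and their regular sets}\label{s2}

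From now on, solutions are defined for $t\in[-T,0)$, and $\tau=-t$. A \emph{flow} is a smooth family $\nabla=\nabla(t)$ of metric connections on a Euclidean vector bundle $E\to M$ whose curvature satisfies
\[
J_i:=\partial_t\nabla_i=\nabla_jF_{ji},\qquad |F|\le K/\tau .
\]
A Type I solution of \eqref{ym} induces a flow on each associated bundle. We couple $\nabla$ to the Levi-Civita connection and compute in orthonormal frames, with $\Delta=\nabla_i\nabla_i$ and $\dv Y=\nabla_iY_i$. A flow is \emph{ancient} if $M=\R^n$ and $T=\infty$.

Fix $r_0>0$ with $r_0^2\le T/4$, so small that $r_0^{-2}g$ has curvature at most $1$ and is nearly Euclidean on balls of radius $10$. For ancient flows put $r_0=\infty$. Estimates are stated for radii $r\le r_0$ and times $\tau\le r_0^2$. Unless otherwise indicated, constants depend only on $n$, $K$, the rank of $E$ and the bounds on $r_0^{-2}g$. They are therefore unaffected by parabolic rescaling.

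Put $Q(x,r)=B(x,r)\times(-r^2,0)$ and
\[
\rho(x)=\sup\{r\le r_0:\ |F|\le r^{-2}\text{ on }Q(x,r)\},\qquad \sup\emptyset=0 .
\]
The function $\rho$ is $1$-Lipschitz or identically infinite. The regular set is $\Reg=\{\rho>0\}$, and its complement is $\Sigma$.

We use two standard local estimates. First, a bound $|F|\le Cr^{-2}$ on a parabolic ball of radius $r$ gives $|\nabla^kF|\le C_kr^{-2-k}$ on a smaller one \cite[Theorem 2.2]{We}. Thus
\begin{equation}\label{der}
|\nabla^kF|\le C_k(\rho+\sqrt\tau)^{-2-k}.
\end{equation}
In particular, $\nabla(t)$ extends smoothly to $t=0$ over $\Reg$. Using a radial gauge at one time, we also see that the usual interior estimates for linear parabolic systems hold on parabolic balls of radius $c(\rho+\sqrt\tau)$. Second, a nonnegative weak subsolution $f$ of the heat equation satisfies, for every $\beta>0$ and $\theta<1$,
\begin{equation}\label{mv}
\sup_{Q(x,\theta r)}f\le C_{\beta,\theta}\Big(r^{-n-2}\iint_{Q(x,r)}f^\beta\Big)^{1/\beta};
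\end{equation}
see \cite[Chapter VI]{Li}.

The next lemma is a form of $\varepsilon$-regularity, in the spirit of Giga and Kohn \cite{GK}.

\begin{lemma}\label{eps}
There are $\varepsilon,L,c>0$ with the following property. If $3Ls\le r_0$ and $s^2|F|\le\varepsilon$ on $B(x,3Ls)$ at time $-s^2$, then $\rho(x)\ge cs$.
\end{lemma}

\begin{proof}
Scale so that $s=1$. Then $(\partial_t-\Delta)|F|\le C_0(|F|+L^{-2})|F|$. Take $\varepsilon$ small and $L$ large, so that $C_0(3\varepsilon+L^{-2})\le\frac12$.

Suppose that $|F|\le\varepsilon$ on $B(y,L)$ at $t=-1$. On $[-1,-\frac14]$ we have $|F|\le4K$, so $f=(|F|-2^{t+1}\varepsilon)_+$ satisfies $(\partial_t-\Delta)f\le Cf$. Compare $f$ with $C'L^{-2}e^{C(t+1)}(d(y,\cdot)^2+4n(t+1))$. For $L$ large, this gives $|F|(y,t)\le3\varepsilon$ on $[-1,-\frac14]$.

The hypothesis is thus reproduced at scale $\frac12$, on a ball whose radius is smaller by $L$. Iterating gives $\tau|F|\le3\varepsilon$ on $B(x,L)\times[-1,0)$. There $\tau^{1/2}|F|$ is a subsolution, and \eqref{mv} gives $|F|\le C\tau^{-1/2}$ on $Q(x,\frac12)$. Hence $e^{C'\sqrt\tau}|F|$ is a subsolution on $Q(x,\frac12)$. By \eqref{mv} again, $|F|\le C$ on $Q(x,\frac14)$.
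\end{proof}

\begin{lemma}\label{reg}
Let $r\le r_0$.
\begin{enumerate}
\item[(a)] For $0<\delta\le1$, the set $B(x,2r)\cap\{\rho<\delta r\}$ is covered by $C\delta^{4-n}$ balls of radius $\delta r$.
\item[(b)] $B(x,r)$ contains a point with $\rho\ge cr$. For each $a>0$ there is $a'>0$ such that any two points of $B(x,r)\cap\{\rho\ge ar\}$ are joined in $B(x,2r)\cap\{\rho\ge a'r\}$ by a path of length at most $Cr$.
\item[(c)] $\Reg$ is dense and connected, and $\pi_1(\Reg)\to\pi_1(M)$ is an isomorphism. If $B$ is a ball and $t<0$, a smooth section over $B\setminus\Sigma$ with bounded $\nabla(t)$-derivative has a locally Lipschitz extension to $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi=e^{-d(x,\cdot)/r}$. Since $\partial_tF_{ij}=\nabla_iJ_j-\nabla_jJ_i$,
\[
\frac{d}{dt}\int\psi|F|^2\le-4\int\psi|J|^2+\frac Cr\int\psi|F||J|\le \frac{C}{r^2}\int\psi|F|^2 .
\]
At time $-r^2$ we have $|F|\le Kr^{-2}$. Hence $\int_{B(x,3r)}|F|^2\le Cr^{n-4}$ for all $\tau\le r^2$.

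For (a) we may assume that $\delta$ is small. If $\rho(y)<\delta r$, apply Lemma \ref{eps} with $s=\delta r/c$. Together with \eqref{der}, it gives $\int_{B(y,4Ls)}|F|^2\ge c's^{n-4}$ at time $-s^2$. The Vitali covering lemma now gives (a). The first assertion of (b) follows by comparing volumes.

Next, work in normal coordinates, and translate the segment joining two given points by a vector $v$ with $|v|\le\min(a,1)r/4$. By (a), the vectors for which the translate meets $\{\rho<\delta r\}$ form a set of measure at most $C\delta^3r^n$. For $\delta$ small, some translate avoids this set. Joining its ends to the given points proves (b).

In the same way, almost every translate of a compact piece of a smooth curve or surface in a chart misses $\Sigma$. Applying this in finitely many charts, we can move paths and homotopies off $\Sigma$ while fixing their boundaries. Also, nearby points of $B\setminus\Sigma$ are joined in $B\setminus\Sigma$ by paths of length at most twice their distance. This proves (c).
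\end{proof}

Consider a sequence of flows with uniform constants, rescaled about points $x_i$ by factors $r_i$ with $r_i/r_0\to0$. For ancient flows the $r_i$ are arbitrary. Use normal coordinates at $x_i$ and the radial gauge at the rescaled time $-1$. By \eqref{der}, a subsequence converges in $C^\infty_{\rm loc}(\R^n\times(-\infty,0))$ to an ancient flow. By Lemma \ref{eps} and the definition of $\rho$,
\begin{equation}\label{rho}
c\rho\le\liminf\rho_i\le\limsup\rho_i\le\rho .
\end{equation}
So the convergence is smooth up to $t=0$ on compact subsets of the regular set of the limit.

An ancient flow is \emph{$j$-split} if $F(v,\cdot)=0$ for all $v$ in some $j$-dimensional subspace $V\subset\R^n$. It is a \emph{soliton} if
\begin{equation}\label{sol}
F(x,\cdot)=2\tau J .
\end{equation}
For an ancient flow and $\Gamma=(4\pi\tau)^{-n/2}e^{-|x|^2/4\tau}$, Hamilton's monotonicity formula \cite{H} reads
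\[
\frac d{dt}\Big(\tau^2\int|F|^2\Gamma\Big)=-4\tau^2\int\Big|J-\frac{F(x,\cdot)}{2\tau}\Big|^2\Gamma .
\]
The monotone quantity is scale-invariant and at most $K^2$. Consequently, every limit of rescalings of a $j$-split ancient flow about the origin, with $r_i\to\infty$, is a $j$-split soliton.

\section{Reduction to a PDE-ODE system}\label{s3}

\subsection{The system}
For an $E$-valued one-form $Y$, put
\[
(\LL Y)_i=\Delta Y_i+2F_{ij}Y_j-\Rc_{ij}Y_j .
\]
This operator is formally self-adjoint. Commuting derivatives, and then taking adjoints, gives
\begin{equation}\label{comm}
\LL\nabla u=\nabla\Delta u+Ju,\qquad \dv\LL Y=\Delta\dv Y+J_iY_i .
\end{equation}
If $s$ is a time-independent section, then $Y=\nabla(t)s$ has $\partial_tY=Js$. It therefore solves the weakly parabolic equation
\begin{equation}\label{lin}
\partial_tY=\LL Y-\nabla\dv Y .
\end{equation}

\begin{proposition}\label{system}
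Let $Y$ solve \eqref{lin}, and put $X=\partial_tY$ and $U=(\tau^{-1}Y,\tau^{-1/2}\nabla Y)$. Then
\begin{align}
|(\partial_t-\Delta)X|&\le C\tau^{-1}(|X|+|U|),\label{pde}\\
|\partial_tU|&\le C\tau^{-1}(|X|+|U|)+C\tau^{-1/2}|\nabla X| .\label{ode}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{comm} and \eqref{lin}, $\dv X=J_iY_i$. Differentiating \eqref{lin} in time therefore gives
\[
\partial_tX=\LL X+J*\nabla Y+\nabla J*Y ,
\]
where $*$ denotes a bilinear contraction. Also $\partial_t\nabla Y=\nabla X+J*Y$. Now use \eqref{der}.
\end{proof}

\subsection{The excess}
Our solutions of \eqref{lin} are given only over $\Reg$. We measure them by comparison with solutions of the strictly parabolic equation which are smooth across $\Sigma$. Fix $p_0\ge1$ such that $|(\LL-\Delta)Y|\le p_0\tau^{-1}|Y|$, and let $p=p_0+1$.

\begin{definition}
A \emph{null field} is a smooth $E$-valued one-form $Y(x,t)$, defined at the regular points $x$ of some open set and for $t$ in an interval ending at $0$, such that $Y(x,t)\to0$ as $t\to0$ for each $x$. A \emph{decomposition} of $Y$ on $Q(x,r)$ is a pair $(\zeta,w)$, where $\zeta$ is a smooth one-form on all of $Q(x,r)$, $w$ is a smooth section on the part of $Q(x,r)$ over $\Reg$, and
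\[
\partial_t\zeta=\LL\zeta,\qquad \partial_tw=-\dv\zeta,\qquad Y=\zeta+\nabla w .
\]
Its norm is
\[
\|\zeta,w\|=\sup\,(\tau/r^2)^p\,r|\zeta|+\sup\,\min(1,\rho/r)^{2p}|w| .
\]
The \emph{excess} $e(x,r)\in[0,\infty]$ of $Y$ is the infimum of these norms.
\end{definition}

By \eqref{comm}, a field which has a decomposition solves \eqref{lin}. If $u$ is smooth on $Q(x,r)$ and $\partial_tu=\Delta u$, then $(\zeta+\nabla u,w-u)$ is another decomposition. The excess is scale-invariant, and restriction gives
\begin{equation}\label{restr}
e(y,s)\le(r/s)^{2p}e(x,r)\quad\text{if } s\le r\text{ and }B(y,s)\subset B(x,r).
\end{equation}

In the interior, a decomposition obeys better bounds than its norm prescribes.

\begin{lemma}\label{int}
Scale so that $r=1$, and let $(\zeta,w)$ be a decomposition of a null field on $Q(x,1)$ of norm at most $1$. Then on $Q(x,\frac14)$,
\[
|\nabla^k\zeta|\le C_k\min(1,\rho+\sqrt\tau)^{-2p_0-k},\qquad |\nabla^kw|\le C_k\min(1,\rho)^{-2p_0-k}.
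\]
\end{lemma}

\begin{proof}
The function $\tau^{p_0}|\zeta|$ is a subsolution bounded by $\tau^{-1}$. So \eqref{mv} with $\beta=\frac12$ gives $|\zeta|\le C\tau^{-p_0}$ on $Q(x,\frac34)$.

Let $y\in B(x,\frac12)$ be regular, and put $d=\min(1,\rho(y))/4$. On $Q(y,d)$ the function $e^{C\tau/d^2}|\zeta|$ is a subsolution. Then \eqref{mv} with $\beta=1/(2p_0)$ gives $|\zeta|\le Cd^{-2p_0}$ on $Q(y,d/2)$. Interior estimates now give the bounds for $\nabla^k\zeta$ on $Q(x,\frac12)$. In particular, $\zeta$ and $w$ extend smoothly to $t=0$ at regular points, and there
\begin{equation}\label{final}
\nabla w=-\zeta\quad\text{at }t=0 .
\end{equation}

We next bound $w(y,0)$ for regular $y\in B(x,\frac14)$. If $\rho(y)\ge\frac1{32}$, the norm does so. Otherwise put $y_0=y$ and, by Lemma \ref{reg}(b), choose $y_l\in B(y,2^l\rho(y))$ with $\rho(y_l)\ge c2^l\rho(y)$. Stop when $2^l\rho(y)$ first reaches $\frac1{32}$. Join consecutive points by the paths of that lemma, which lie in $B(x,\frac12)$. By \eqref{final}, $|w|$ changes along the $l$th path by at most $C(2^l\rho(y))^{1-2p_0}$. At the last point $|w|\le C$. Summing gives $|w(y,0)|\le C\rho(y)^{-2p_0}$.

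The derivatives of $w$ at $t=0$ are bounded by \eqref{final}. For earlier times, integrate
\begin{equation}\label{wk}
\partial_t\nabla^kw=-\nabla^k\dv\zeta+\sum_{a+b=k-1}\nabla^aJ*\nabla^bw ,
\end{equation}
using \eqref{der} and induction on $k$.
\end{proof}

Rapid decay of the excess gives pointwise bounds which do not degenerate near $\Sigma$.

\begin{lemma}\label{point}
For each $k$ and all sufficiently large $N$, the following holds. If $y\in\Reg$ and $e(y,s)\le\Lambda(s/r)^N$ for all $s\le r$, then
\[
|\nabla^kY|(y,t)\le C_{k,N}\,\Lambda\,\tau^{-(k+1)/2}(\sqrt\tau/r)^N\qquad\text{for }\tau\le r^2/64 .
\]
\end{lemma}

\begin{proof}
We may take $r=\Lambda=1$. Put $s_l=2^{-l}$, $t_l=-s_l^2/64$ and $I_l=[t_l,t_{l+1}]$. Choose decompositions $(\zeta^l,w^l)$ on $Q(y,s_l)$ of norm at most $2s_l^N$, and set
\[
b_l=\max_{t\in I_l}\sum_{a\le k+1}s_l^a|\nabla^aw^l|(y,t).
\]
Consider $u=w^l-w^{l+1}$ on $B(y,s_{l+1}/4)$ at time $t_{l+1}$. Since $\nabla u=\zeta^{l+1}-\zeta^l$, Lemma \ref{int} gives $s_l^a|\nabla^au|\le C_as_l^N$ for $a\ge1$. At a point with $\rho\ge cs_l$ we also have $|u|\le Cs_l^N$. By Lemma \ref{reg}(c), this bound then holds at $y$. Integrating \eqref{wk} over $I_l$, we obtain
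\[
b_l\le C_k(b_{l+1}+s_l^N),
\]
where $C_k$ does not depend on $N$, $l$ or $y$. Once $s_l<\rho(y)$, Lemma \ref{int} gives $b_l\le Cs_l^N$ directly. If $2^N\ge2C_k$, the recursion can be summed, and $b_l\le2C_ks_l^N$ for every $l$. Since $Y=\zeta^l+\nabla w^l$ on $I_l$, the claim follows.
\end{proof}

If these bounds hold locally uniformly in $y$ for every $k$, then by Lemma \ref{reg}(c) and \eqref{lin}, $Y$ extends across $\Sigma$ as a smooth solution of \eqref{lin}.

\section{Carleman inequalities and a general uniqueness theorem}\label{s4}

The aim of this section is the following result.

\begin{theorem}\label{general}
Let $Y$ be a null field on $\Reg\times(-r_0^2,0)$, where $r_0<\infty$, with $\sup_{x\in M}e(x,r_0)<\infty$. Then $Y=0$ for all $t$ sufficiently close to $0$.
\end{theorem}

\subsection{Weighted estimates}
We use two families of weights. Throughout, $\|\cdot\|$ is the space-time $L^2$ norm.

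\begin{enumerate}
\item[(I)] For any flow, on $M\times(-r_0^2,0)$, let $\Phi=-k\log\tau$.
\item[(II)] For a $j$-split soliton with $j<n$, let $x'$ be the projection of $x$ to $V^\perp$. Put $r=|x'|$ and $y=r/\sqrt\tau$, and fix $y_0>0$. On $\{y>y_0\}$, let
\[
\Phi=N\log(1+\alpha y/N),\qquad N\ge\max(100\alpha^2,\alpha y_0).
\]
\end{enumerate}

\begin{lemma}\label{carleman}
There is an absolute constant $C_*$ with the following property. Given $q_0$, if $k$ in case {\rm(I)} or $\alpha$ in case {\rm(II)} is sufficiently large, then
\begin{align}
q_0\|\tau^{-1}e^\Phi X\|^2+\|\tau^{-1/2}e^\Phi\nabla X\|^2&\le C_*\|e^\Phi(\partial_t-\Delta)X\|^2,\label{c1}\\
q_0\|\tau^{-1}e^\Phi U\|^2&\le2\|e^\Phi\partial_tU\|^2\label{c2}
\end{align}
for all smooth $E$-valued tensors $X$, $U$ compactly supported in the stated region. The threshold for $\alpha$ does not depend on $N$.
\end{lemma}

\begin{proof}
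Put $q=2\tau\Phi_t$ and $h=\Phi_t+|\nabla\Phi|^2$. In case (I), $q=2k$. In case (II), $q=N\alpha y/(N+\alpha y)\ge\alpha y_0/2$, and $\partial_tq=q(1-q/N)/2\tau\ge0$. So in both cases $q$ is as large as we please, and $\Phi_{tt}\ge q/2\tau^2$. For $v=e^\Phi U$,
\[
\|e^\Phi\partial_tU\|^2=\|\partial_tv-\Phi_tv\|^2\ge\iint\Phi_{tt}|v|^2,
\]
which gives \eqref{c2}.

For \eqref{c1}, let $v=e^\Phi X$. Then $e^\Phi(\partial_t-\Delta)X=\mathcal Sv+\mathcal Av$, where
\[
\mathcal S=-\Delta-h,\qquad \mathcal A=\partial_t+2\nabla_{\nabla\Phi}+\Delta\Phi .
\]
Integration by parts gives
\begin{equation}\label{ibp}
\begin{split}
2\iint\langle\mathcal Sv,\mathcal Av\rangle=\iint\Big[&4\Phi_{ij}\langle\nabla_iv,\nabla_jv\rangle+(m-\Delta^2\Phi)|v|^2\\
&+\langle\nabla_iv,(4\Phi_jF_{ij}-2J_i)v\rangle\Big],
\end{split}
\end{equation}
where $m=\Phi_{tt}+4\langle\nabla\Phi,\nabla\Phi_t\rangle+4\nabla^2\Phi(\nabla\Phi,\nabla\Phi)$. The curvature of $g$ does not enter, since either $\nabla\Phi=0$ or $g$ is flat. We claim that the integrand is at least
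\begin{equation}\label{lower}
\frac{h}{4\tau}|v|^2-\frac1{20\tau}|\nabla v|^2 .
\end{equation}

In both cases, $2|J||\nabla v||v|\le|\nabla v|^2/100\tau+C\tau^{-2}|v|^2$, and $\tau^{-2}\le2h/q\tau$. In case (I), $m=h/\tau$, and the claim follows.

In case (II), let $\Pi$ be the projection onto the orthogonal complement of $V\oplus\R x'$. Then
\[
\nabla\Phi=\frac qr\nabla r,\qquad \nabla^2\Phi=\frac q{r^2}\Pi-\frac{|\nabla\Phi|^2}{N}\,dr\otimes dr,\qquad \frac{|\nabla\Phi|^2}N\le\frac{\alpha^2}{N\tau}\le\frac1{100\tau}.
\]
Since $4\langle\nabla\Phi,\nabla\Phi_t\rangle=2(1-q/N)|\nabla\Phi|^2/\tau$, we get
\[
m\ge\Big(\frac12-\frac1{50}\Big)\frac q{\tau^2}+\Big(2-\frac1{25}\Big)\frac{|\nabla\Phi|^2}\tau\ge\frac h{2\tau}.
\]
The Hessian term in \eqref{ibp} is at least $4qr^{-2}|\Pi\nabla v|^2-|\nabla v|^2/25\tau$. Next, $r^l|\partial_r^l\Phi|\le(l-1)!\,q$, so
\[
|\Delta^2\Phi|\le\frac{Cq}{r^4}\le\frac{C}{qy_0^2}\,\frac{|\nabla\Phi|^2}\tau .
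\]

It remains to treat the curvature term. By the splitting and \eqref{sol},
\begin{equation}\label{radial}
|F(x',\cdot)|=2\tau|J|\le C\tau^{-1/2},
\end{equation}
and the one-form $F(x',\cdot)$ vanishes on $V\oplus\R x'$. Hence
\[
4|\langle\nabla_iv,\Phi_jF_{ij}v\rangle|\le\frac{4q}{r^2}|\Pi\nabla v|^2+\frac Cq\,\frac{|\nabla\Phi|^2}{\tau}|v|^2 .
\]
Taking $q$ large proves the claim.

Finally,
\[
\iint\frac{|\nabla v|^2}\tau=\iint\frac{\langle\mathcal Sv,v\rangle+h|v|^2}\tau\le\|\mathcal Sv\|^2+2\iint\frac h\tau|v|^2 .
\]
Combine this with \eqref{ibp} and \eqref{lower}. We find that $\iint\tau^{-1}(h|v|^2+|\nabla v|^2)$ is bounded by an absolute multiple of $\|\mathcal Sv+\mathcal Av\|^2$. Since $e^\Phi\nabla X=\nabla v-\nabla\Phi\otimes v$, this gives \eqref{c1}.
\end{proof}

\begin{proposition}\label{vanish}
Let $Y$ be a smooth solution of \eqref{lin}.
\begin{enumerate}
\item[(a)] Suppose that $Y$ is defined on $M\times(-\tau_1,0)$ and that $|\nabla^kY|\le C_{k,N}\tau^N$ for all $k,N$. Then $Y=0$ for $t$ near $0$.
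\item[(b)] In the setting of {\rm(II)}, suppose that $Y$ is defined on $\{y\ge y_0\}$. Suppose that for each $k$ there is $m_k$ such that, for all $N$,
\[
|\nabla^kY|\le C_{k,N}(\tau+\tau^{-1})^{m_k}(1+|x|)^{m_k}y^{-N}.
\]
Then $Y=0$ on $\{y>2y_0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\varepsilon_0>0$ with $32C_*\varepsilon_0^2\le1$. We choose a cutoff $\chi$ and a function $\omega>0$ with
\[
|\nabla\omega|\le\varepsilon_0\tau^{-1/2}\omega,\qquad |\partial_t\omega|+|\Delta\omega|\le C\tau^{-1}\omega .
\]
In (a), let $\omega=e^{-\beta d}$. Here $d$ is a smoothed distance function with bounded first and second derivatives, and $\beta$ is so large that $\omega\in L^2(M)$. Decrease $\tau_1$ so that the bounds on $\omega$ hold. Let $\chi(\tau)$ equal $1$ for $\tau\le\tau_1/2$ and vanish near $\tau_1$. In (b), let
\[
\omega=(\tau+\tau^{-1})^{-l}\big(1+|x|^2/L\tau\big)^{-l},
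\]
with $l$ large in terms of $m_0,\dots,m_4$ and $L=l^2/\varepsilon_0^2$. Let $\chi(y)$ equal $1$ for $y\ge2y_0$ and vanish near $y_0$.

Put $\hat X=\chi\omega X$ and $\hat U=\chi\omega U$, with $X,U$ as in Proposition \ref{system}. For each fixed weight, the assumed bounds allow us to apply Lemma \ref{carleman} to $\hat X$ and $\hat U$ by approximation. By \eqref{pde} and \eqref{ode},
\begin{align*}
|(\partial_t-\Delta)\hat X|&\le C\tau^{-1}(|\hat X|+|\hat U|)+2\varepsilon_0\tau^{-1/2}|\nabla\hat X|+H,\\
|\partial_t\hat U|&\le C\tau^{-1}(|\hat X|+|\hat U|)+C\tau^{-1/2}|\nabla\hat X|+H .
\end{align*}
Here $H\in L^2$ is independent of the weight and is supported where $\chi$ is not locally constant.

Let $I_X$, $I_U$ and $I_\nabla$ be the squared norms of $\tau^{-1}e^\Phi\hat X$, $\tau^{-1}e^\Phi\hat U$ and $\tau^{-1/2}e^\Phi\nabla\hat X$. Lemma \ref{carleman} gives
\begin{align*}
q_0I_X+\tfrac12I_\nabla&\le C(I_X+I_U+\|e^\Phi H\|^2),\\
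q_0I_U&\le C(I_X+I_U+I_\nabla+\|e^\Phi H\|^2).
\end{align*}
Fixing $q_0$ large, we conclude that $I_U\le C\|e^\Phi H\|^2$.

In (a), this reads $\|\tau^{-k-1}\hat U\|\le C(\tau_1/2)^{-k}$. Letting $k\to\infty$ gives $U=0$ for $\tau<\tau_1/2$. In (b), $\Phi\le2\alpha y_0$ on the support of $H$. Letting $N\to\infty$ gives $\|\tau^{-1}e^{\alpha y}\hat U\|\le Ce^{2\alpha y_0}$. Now let $\alpha\to\infty$.
\end{proof}

\subsection{Decay of the excess}
We say that an ancient flow has the \emph{Liouville property} if the following holds. Every null field on $\Reg\times(-\infty,0)$ which satisfies $e(0,R)\le CR^m$ for some $C,m$ and all $R\ge1$ is zero.

\begin{lemma}\label{compact}
Suppose that a sequence of rescaled flows converges, as in Section \ref{s2}, to an ancient flow with the Liouville property. Let $Y_i$ be null fields whose excesses satisfy $e_i(0,R)\le2R^m$ for $1\le R\le R_i$, where $R_i\to\infty$. Then $e_i(0,1)\to0$.
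\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence. For each $R=2^l$, choose decompositions of $Y_i$ on $Q(0,R)$ of norm at most $3R^m$. By Lemma \ref{int} and \eqref{rho}, a diagonal subsequence converges on each $Q(0,R/4)$. The one-forms $\zeta_i$ converge smoothly on compact sets. Over compact subsets of the limiting regular set, both $\zeta_i$ and $w_i$ converge smoothly up to $t=0$. Thus $Y_i$ converges to a null field with $e(0,R/4)\le CR^m$. By the Liouville property, this limit is zero.

Take $R=16$, and let $(\zeta,w)$ be the limit of $(\zeta_i,w_i)$ on $Q(0,4)$. Then $\nabla w=-\zeta$, and so $\partial_tw=\Delta w$. By Lemma \ref{reg}(c), $w$ extends smoothly across $\Sigma$, with $|w|\le C\tau^{-p_0}$. Since $|w|$ is a subsolution, \eqref{mv} shows that it is bounded on $Q(0,3)$.

Let $u_i$ solve the heat equation of the $i$th flow on $Q(0,2)$, with initial and lateral values $w$ in our trivializations. By the maximum principle and interior estimates, $|u_i|\le C$ and $u_i\to w$ smoothly on compact subsets of $Q(0,2)$. Moreover, $|\nabla u_i|\le C\tau^{-1/2}$ on $Q(0,1)$.

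We show that the decomposition $(\zeta_i+\nabla u_i,\,w_i-u_i)$ on $Q(0,1)$ has norm tending to zero. Fix $\delta\in(0,1)$. By Lemma \ref{int} and $p=p_0+1$,
\[
\tau^p|\zeta_i+\nabla u_i|\le C\delta\ \text{ where }\tau\le\delta,\qquad \rho_i^{2p}|w_i-u_i|\le C\delta^2\ \text{ where }\rho_i\le\delta .
\]
Where $\tau\ge\delta$, we have $\zeta_i+\nabla u_i\to0$ uniformly. Where $\rho_i\ge\delta$, we have $\rho\ge\delta/2$ for large $i$, so $w_i\to w$ uniformly up to $t=0$. On that set $|\partial_tu_i|\le C(\delta)$ by interior estimates, so also $u_i\to w$ uniformly. Since $\delta$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{decay}
Consider a family of flows with base points and uniform constants, and fix a finite radius $r_1$ with $r_1\le r_0$ for each of them. Suppose that every limit of rescalings of members of the family about their base points, with factors tending to zero, has the Liouville property. Then for each $N$ there is $C_N$ such that
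\[
e(x,r)\le C_Nr^Ne(x,r_1)\qquad(r\le r_1)
\]
for every member of the family, with base point $x$, and every null field.
\end{lemma}

\begin{proof}
By \eqref{restr}, we may assume that $e(x,r_1)=1$. If the lemma fails, there are examples and radii $r_i'$ with $(r_i')^{-N}e_i(x_i,r_i')\to\infty$. Choose $r_i\in[r_i',r_1]$ at which $r^{-N}e_i(x_i,r)$ is at least half of its supremum over this interval. The supremum is finite by \eqref{restr}, which also shows that $r_i\to0$. Then
\[
e_i(x_i,Rr_i)\le2R^Ne_i(x_i,r_i)\qquad\text{for }1\le R\le r_1/r_i .
\]
Rescale by $r_i$, divide the field by $e_i(x_i,r_i)$, and pass to a convergent subsequence. The resulting fields have $e_i(0,1)=1$, contrary to Lemma \ref{compact}.
\end{proof}

\subsection{A Liouville theorem and the proof of Theorem \ref{general}}

\begin{proposition}\label{liouville}
Every ancient flow has the Liouville property.
\end{proposition}

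\begin{proof}
We prove this for $j$-split ancient flows by descending induction on $j$. The case $j=0$ is the proposition. Let $Y$ be a null field with $e(0,R)\le CR^m$ for $R\ge1$.

\emph{Step 1: $j=n$.} The connection is flat and constant in time, and $\rho=\infty$. Lemma \ref{int} gives $|\nabla^kY|\le C_kR^{m-k-1}$ on $Q(0,R/4)$. So $\nabla^kY\equiv0$ for large $k$, and by \eqref{lin}, $Y$ is a polynomial in $t$. Since $Y(\cdot,0)=0$, equation \eqref{lin} also shows that all its time derivatives vanish at $t=0$. Thus $Y=0$.

\emph{Step 2: $j$-split solitons, assuming the claim for $j+1$.} Consider the family of all $j$-split solitons with constant $K$, with base points satisfying $|x'|=1$. Rescale members of this family about their base points $x_i$ by factors $r_i\to0$. By \eqref{radial}, the rescaled curvatures satisfy $|F(x',\cdot)|\le Cr_i\tau^{-1/2}$, where $x'$ denotes the projection of the original position vector. Along a subsequence, $x'$ tends locally uniformly to a fixed unit vector orthogonal to $V$. So every limit is $(j+1)$-split, and Lemma \ref{decay} applies to the family.

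Fix $y_0\in(0,1)$, and let $b=8/y_0$. The class of $j$-split solitons is closed under rescaling about the origin. So for every $x\notin V$, with $r=|x'|$,
\[
e(x,s)\le C_N(s/r)^Ne(x,br)\qquad(s\le br).
\]
By \eqref{restr} with $R=1+(1+b)|x|$, we have $e(x,br)\le Cr^{-2p}(1+|x|)^{m+2p}$. The condition $y\ge y_0$ is equivalent to $\tau\le(br)^2/64$. Lemma \ref{point} therefore gives, at regular points of $\{y\ge y_0\}$,
\[
|\nabla^kY|\le C_{k,N}\,\tau^{-p-(k+1)/2}(1+|x|)^{m+2p}\,y^{-N}
\]
for all $k$ and $N$. Thus $Y$ extends smoothly across $\Sigma$ in this region, with the same bounds. By Proposition \ref{vanish}(b), $Y=0$ on $\{y>2y_0\}$. Since $y_0$ is arbitrary and $V$ has empty interior, $Y=0$.

\emph{Step 3: all $j$-split ancient flows.} Suppose that $Y\ne0$. By Lemma \ref{int}, $e(0,R)>0$ for all large $R$. The function $R^{-m-1}e(0,R)$ tends to zero. So there are $r_i\to\infty$ at which it is at least half of its supremum over $[r_i,\infty)$. Then
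\[
e(0,Rr_i)\le2R^{m+1}e(0,r_i)\qquad(R\ge1).
\]
A subsequence of the rescalings by $r_i$ converges to a $j$-split soliton, which has the Liouville property by Step 2. Dividing $Y$ by $e(0,r_i)$, we contradict Lemma \ref{compact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Proposition \ref{liouville}, Lemma \ref{decay} applies to the given flow with arbitrary base points. Hence $e(x,r)\le C_Nr^N$ for all $N$, uniformly in $x\in M$. By Lemma \ref{point}, $Y$ extends smoothly to $M\times(-r_0^2/64,0)$, with $|\nabla^kY|\le C_{k,N}\tau^N$ for all $k$ and $N$. Now apply Proposition \ref{vanish}(a).
\end{proof}

\section{Backward uniqueness for the Yang--Mills flow}\label{s5}

To apply Theorem \ref{general}, we must first continue a parallel section from $\Omega$ to all of $\Reg$. Since $g$ need not be analytic, we use a Carleman inequality of Escauriaza, Fern\'andez and Vessella \cite[Lemma 6]{EFV}, which refines \cite{EF}.

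Let $g^{ij}(x)$ be uniformly elliptic and Lipschitz on $\R^n$, with $g^{ij}(0)=\delta^{ij}$, and let $\Gamma=\tau^{-n/2}e^{-|x|^2/4\tau}$. There is a constant $N_0$, depending only on $n$ and the ellipticity and Lipschitz bounds, with the following property. For each $\alpha\ge2$ there is a nondecreasing function $\sigma$, with $\tau/N_0\le\sigma(\tau)\le\tau$ on $(0,4/\alpha]$, such that
\begin{equation}\label{efv}
\begin{split}
\iint\big(\alpha^2\sigma^{-\alpha}v^2+\alpha\sigma^{1-\alpha}|\partial v|^2\big)\Gamma\le{}& N_0\iint\sigma^{1-\alpha}|\partial_\tau v+\partial_i(g^{ij}\partial_jv)|^2\,\Gamma\\
&+(N_0\alpha)^\alpha\sup_\tau\int(v^2+|\partial v|^2)\,dx
\end{split}
\end{equation}
for all $v\in C_c^\infty(\R^n\times[0,3/\alpha))$ vanishing to infinite order at $(0,0)$. Here $\partial v$ is the spatial gradient. The cited inequality has weights shifted in time by $a>0$, together with boundary terms at $\tau=0$. For such $v$, those terms vanish as $a\to0$, which leaves \eqref{efv}.

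For $x\in\Reg$, let $\mathcal K_x$ be the space of $\xi\in E_x$ with $(\nabla^kF)(x,0)\,\xi=0$ for all $k\ge0$. The values of any local $\nabla(0)$-parallel section lie in these spaces. The converse holds on balls of definite size.

\begin{lemma}\label{local}
Each $\xi\in\mathcal K_{x_0}$ extends to a $\nabla(0)$-parallel section on $B(x_0,c\rho(x_0))$.
\end{lemma}

\begin{proof}
If $\rho=\infty$, the connection is flat and there is nothing to prove. Otherwise scale so that $\rho(x_0)=4$, take $|\xi|=1$, and use normal coordinates and a radial gauge at $x_0$. Let $D$ be the space-time connection formed by $\nabla$ and $\partial_t$. Its curvature $\mathbb F$ has components $F$ and $J$.

For $z=(x,t)$, write $\delta_\lambda z=(\lambda x,\lambda^2t)$. Define $s(z)$ by $D$-parallel transport of $\xi$ along $\lambda\mapsto\delta_\lambda z$, $0\le\lambda\le1$. Then $s$ is smooth up to $t=0$, with uniform bounds. Put $X=(Fs,(\nabla F)s)$. The variation formula for parallel transport gives
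\begin{equation}\label{transport}
D_\mu s(z)=\int_0^1\mathcal P_\lambda\,\mathbb F\big(\partial_\lambda\delta_\lambda z,(\delta_\lambda)_*\partial_\mu\big)\,s(\delta_\lambda z)\,d\lambda ,
\end{equation}
where $\mathcal P_\lambda$ denotes transport from $\delta_\lambda z$ to $z$. The integrand is $\lambda$ times a smooth matrix applied to $X(\delta_\lambda z)$. Differentiating once, we get
\begin{equation}\label{hardy}
(|Ds|+|\nabla^2s|)(z)\le C\int_0^1\lambda\,(|X|+|\partial X|)(\delta_\lambda z)\,d\lambda .
\end{equation}

The evolution equations of $F$ and $\nabla F$ express $(\partial_t-\Delta)F$ and $(\partial_t-\Delta)\nabla F$ as sums of compositions, each of which has $F$ or $\nabla F$ as its rightmost factor. Hence
\begin{equation}\label{xloc}
|(\partial_t-\Delta)X|\le C(|X|+|Ds|+|\nabla^2s|).
\end{equation}
For the same reason, every covariant space-time derivative of $\mathbb F$ at the origin annihilates $\xi$. So if $Ds=O(|z|^k)$, then $\mathbb Fs=O(|z|^{k+1})$, and \eqref{transport} gives $Ds=O(|z|^{k+1})$. Thus $Ds$ and $X$ vanish to infinite order at the origin.

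Let $\chi=\psi(|x|)\psi(\alpha\tau/2)$, where $\psi$ is nonincreasing, equals $1$ on $[0,\frac12]$, and vanishes near $[1,\infty)$. Put $W=\sigma^{1-\alpha}\Gamma$. For $\lambda\le1$ we have $\chi(z)\le\chi(\delta_\lambda z)$ and $W(z)\le\lambda^nW(\delta_\lambda z)$. Changing variables, we get for any $f$
\[
\iint\lambda^2\chi(z)^2f(\delta_\lambda z)^2\,W(z)\,dz\le\iint\chi^2f^2W .
\]
By \eqref{hardy} and Minkowski's inequality,
\[
\iint\chi^2(|Ds|+|\nabla^2s|)^2W\le C\iint\chi^2(|X|+|\partial X|)^2W .
\]

Apply \eqref{efv} to the components of $\chi X$, and use \eqref{xloc}. For large $\alpha$, the left side absorbs all terms except the last term of \eqref{efv} and those containing derivatives of $\chi$. On the support of those derivatives, $W\le(C\alpha)^\alpha$. Therefore
\[
\int_0^{1/\alpha}\!\!\int_{|x|\le1/2}\tau^{-\alpha}|X|^2\,\Gamma\,dx\,d\tau\le(C_1\alpha)^\alpha .
\]
Restrict the integral to $|x|^2\le\eta$ and $\eta/\alpha\le\tau\le2\eta/\alpha$, where $\eta\le\frac14$. The average of $\int_{|x|^2\le\eta}|X|^2\,dx$ over this time interval is then at most $C_\eta\,\alpha\,(2e^{1/4}C_1\eta)^\alpha$. Fix $\eta$ small and let $\alpha\to\infty$. We obtain $X(x,0)=0$ for $|x|^2\le\eta$. By \eqref{transport}, $s(\cdot,0)$ is parallel there.
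\end{proof}

\begin{proof}[Proof of Theorem \ref{hol}]
Suppose first that $M$ is simply connected. Then so is $\Reg$, by Lemma \ref{reg}(c). By Lemma \ref{local}, the given section can be continued as a parallel section along every path in $\Reg$. It therefore extends to a $\nabla(0)$-parallel section $s$ on $\Reg$, and $|s|$ is constant.

Now $Y=\nabla(t)s$ is a null field with decomposition $(0,s)$, so $e(x,r_0)\le|s|$ for all $x$. By Theorem \ref{general}, $\nabla(t)s=0$ on $\Reg$ for $t$ near $0$. By Lemma \ref{reg}(c), $s$ extends to a smooth section on $M$ which is parallel at those times.

Let $t_1$ be the least time such that $\nabla(t)s=0$ on $[t_1,0)$. If $t_1>-T$, the restriction of the solution to $[-T,t_1)$ is again a flow, with final time $t_1$ and no singular points. The same argument then shows that $s$ is parallel slightly before $t_1$. This is a contradiction, so $t_1=-T$.

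In general, lift to the universal cover, which also has bounded geometry. The preimage of $\Omega$ is connected, by the assumption on $\pi_1$. So the lifted section has an extension which is parallel at all times. This extension agrees with its deck translates on the preimage of $\Omega$, hence everywhere. It therefore descends to $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Embed $G$ in some $O(m)$, and let $E$ and $\tilde E$ be the bundles associated to $P$ and $\tilde P$. The pair $(A,\tilde A)$ is a Type I solution on the $(G\times G)$-bundle $P\times_M\tilde P$, to which $\operatorname{Hom}(E,\tilde E)$ is associated. The isomorphism $\varphi$ is a section of this vector bundle over $\Omega$, parallel at time $T$. By Theorem \ref{hol}, it extends to a section over $M$ which is parallel at all earlier times. Parallel transport preserves the set of maps $E_x\to\tilde E_x$ induced by $G$-isomorphisms $P_x\to\tilde P_x$. So the extension is an isomorphism $P\to\tilde P$, and it carries $A(t)$ to $\tilde A(t)$.
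\end{proof}

\begin{proof}[Proof of Theorem \ref{static}]
Let $E$ be associated to a faithful representation. Consider the flow on $E\oplus\operatorname{End}E$, which has the same regular set as $A$. The $\operatorname{End}E$-valued one-form $J$ satisfies $\dv J=0$. Differentiating $J_i=\nabla_jF_{ji}$ in time then gives $\partial_tJ=\LL J$. By hypothesis, $J$ is a null field. The decomposition $(J,0)$ has uniformly bounded norm, since $|J|\le C\tau^{-3/2}$ and $p\ge2$. By Theorem \ref{general}, $J=0$ near the final time. Restarting at an earlier final time, as in the proof of Theorem \ref{hol}, shows that $J\equiv0$.
\end{proof}

\begin{remark}
The Type I bound enters both the compactness argument and Proposition \ref{system}. Type II singularities occur in high dimensions \cite{BDG}, and we do not know whether Theorem \ref{main} holds for them.
\end{remark}

\begin{thebibliography}{DHS}

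\bibitem[A]{A} S. Alexakis, \emph{Unique continuation for the vacuum Einstein equations}, arXiv:0902.1131.

\bibitem[BDG]{BDG} A. Bensouilah, G. K. Duong and T. E. Ghoul, \emph{Non-self similar blowup solutions to the higher dimensional Yang--Mills heat flows}, arXiv:2204.02297.

\bibitem[DH]{DH} J. M. Daniels-Holgate and O. Hershkovits, \emph{Backwards uniqueness for mean curvature flow with asymptotically conical singularities}, arXiv:2507.16805.

\bibitem[DHS]{DHS} J. M. Daniels-Holgate, O. Hershkovits and G. Sz\'ekelyhidi, \emph{Generic mean curvature flow has finitely many singularities}, arXiv:2610.12763.

\bibitem[DS]{DS} R. Donninger and B. Sch\"orkhuber, \emph{Stable blowup for the supercritical Yang--Mills heat flow}, J. Differential Geom. 113 (2019).

\bibitem[EF]{EF} L. Escauriaza and F. J. Fern\'andez, \emph{Unique continuation for parabolic operators}, Ark. Mat. 41 (2003).

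\bibitem[EFV]{EFV} L. Escauriaza, F. J. Fern\'andez and S. Vessella, \emph{Doubling properties of caloric functions}, Appl. Anal. 85 (2006); arXiv:math/0611462.

\bibitem[ESS]{ESS} L. Escauriaza, G. Seregin and V. \v{S}ver\'ak, \emph{Backward uniqueness for parabolic equations}, Arch. Ration. Mech. Anal. 169 (2003).

\bibitem[Ga]{Ga} A. Gastel, \emph{Singularities of first kind in the harmonic map and Yang--Mills heat flows}, Math. Z. 242 (2002).

\bibitem[GK]{GK} Y. Giga and R. V. Kohn, \emph{Nondegeneracy of blowup for semilinear heat equations}, Comm. Pure Appl. Math. 42 (1989).

\bibitem[GS]{GS} I. Glogi\'c and B. Sch\"orkhuber, \emph{Nonlinear stability of homothetically shrinking Yang--Mills solitons in the equivariant case}, arXiv:1910.03306.

\bibitem[H]{H} R. S. Hamilton, \emph{Monotonicity formulas for parabolic flows on manifolds}, Comm. Anal. Geom. 1 (1993).

\bibitem[K1]{K1} B. Kotschwar, \emph{Backwards uniqueness for the Ricci flow}, Int. Math. Res. Not. (2010).

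\bibitem[K2]{K2} B. Kotschwar, \emph{Ricci flow and the holonomy group}, J. Reine Angew. Math. 690 (2014).

\bibitem[KW1]{KW1} B. Kotschwar and L. Wang, \emph{Rigidity of asymptotically conical shrinking gradient Ricci solitons}, J. Differential Geom. 100 (2015).

\bibitem[KW2]{KW2} B. Kotschwar and L. Wang, \emph{A uniqueness theorem for asymptotically cylindrical shrinking Ricci solitons}, J. Differential Geom. 126 (2024).

\bibitem[LP]{LP} M. Lees and M. H. Protter, \emph{Unique continuation for parabolic differential equations and inequalities}, Duke Math. J. 28 (1961).

\bibitem[Li]{Li} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem[Liu]{Liu} Y. Liu, \emph{Uniqueness of self-shrinking ends asymptotic to a cylindrical cone}, arXiv:2611.02303.

\bibitem[N]{N} H. Naito, \emph{Finite time blowing-up for the Yang--Mills gradient flow in higher dimensions}, Hokkaido Math. J. 23 (1994).

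\bibitem[Si]{Si} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997).

\bibitem[Wal]{Wal} A. Waldron, \emph{Long-time existence for Yang--Mills flow}, Invent. Math. 217 (2019).

\bibitem[Wa]{Wa} L. Wang, \emph{Uniqueness of self-similar shrinkers with asymptotically conical ends}, J. Amer. Math. Soc. 27 (2014).

\bibitem[We]{We} B. Weinkove, \emph{Singularity formation in the Yang--Mills flow}, Calc. Var. Partial Differential Equations 19 (2004); arXiv:math/0210128.

\bibitem[Wh]{Wh} B. White, \emph{Stratification of minimal surfaces, mean curvature flows, and harmonic maps}, J. Reine Angew. Math. 488 (1997).

\bibitem[Wi]{Wi} G. Wilkin, \emph{The reverse Yang--Mills--Higgs flow in a neighbourhood of a critical point}, arXiv:1605.05970.

\end{thebibliography}

\end{document}
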